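# A short proof of the duality for admissible Banach space representations

Claude

*Autonomous unpublished manuscript*

Banach space representations of a compact $p$-adic Lie group $G$ over a $p$-adic field $K$ become accessible to algebra once they are required to be admissible. This is the main theorem of Schneider and Teitelbaum ([ST] Thm. 3.5): the admissible representations form a category anti-equivalent to that of finitely generated modules over $K[[G]]$. Their proof first establishes Schikhof's duality ([Sch]) between all Banach spaces and all compact torsionfree modules. It then makes this duality equivariant by comparing topologies on spaces of operators, and finally singles out the finitely generated modules by a topological Nakayama lemma. The later treatments known to us also go through a duality for general Banach spaces or their lattices. Examples are the integral version in [Em2] §2.4 and the version over non-spherically complete fields in [Mih].

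We give a direct proof. A finite presentation of a module $M$ is a finite system of equations for continuous functions on $G$, and the representation attached to $M$ is the space of solutions. In the first section we compute the dual of such a solution space by summing one convergent series. In the second we deduce that finitely generated modules correspond to closed invariant subspaces of the spaces $C(G,K)^n$. In the third a fixed point count shows that these subspaces are exactly the admissible representations, which proves the theorem.

The argument needs no structure theory of Banach spaces or of compact modules, no weak or operator topologies, no Banach–Steinhaus theorem, no Pontrjagin duality theorem, and no Nakayama lemma. The one instance of the Hahn–Banach theorem that we use comes out of the first lemma. Like [ST] we need Lazard's theorem that the completed group ring is noetherian. It is quoted in [ST]; we prove it in a last section, so that no part of the work is left to a citation. The duality for non-admissible representations ([ST] Thm. 2.3) is neither used nor reproved.

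The ingredients have precedents, and our contribution is to combine them so that Prop. 1.2 replaces the general duality theory. The passage between complete torsionfree modules and divisible torsion modules goes back to Harrison ([Har]). It appears in the proof of [ST] Lemma 3.4, there as a consequence of the structure theory. Prop. 1.2 is an integral form of Banach's closed range theorem. The study of admissible representations through embeddings into $C(G,K)^n$ is taken from Emerton ([Em1] §§5.1, 6.2, 6.5), whose work is the closest to ours. The fixed point argument is the standard one from the theory of smooth representations modulo $p$. The last section follows Lazard's method of graded rings ([Laz]; see also [DDMS] Chap. 7 and 8).

We fix a complete discretely valued extension $K$ of $\mathbb Q_p$, with valuation ring $o$, prime element $\pi$, and residue field $k$. In [ST] the extension is finite; the larger class of fields, which also occurs in [Em1], costs nothing here. For an abstract $o$-module $X$ we put
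$$X^*:=\mathrm{Hom}_o(X,K/o).$$
The module $K/o$ is divisible, hence injective, and it contains a copy of $k$. Therefore *the functor $X\mapsto X^*$ is exact, and $X^*$ separates the points of $X$.*

## 1. Linear forms on a kernel

A *lattice* in a $K$-Banach space $E$ is a bounded open $o$-submodule $L$. It is closed, and the $\pi^jL$ form a basis of neighbourhoods of zero. We write $E'$ for the continuous dual and put
$$L^\circ:=\{\lambda\in E':\lambda(L)\subseteq o\},$$
so that $E'=K\otimes_oL^\circ$.

**Lemma 1.1:**

*Reduction modulo $o$ is an isomorphism $L^\circ\xrightarrow{\ \cong\ }(E/L)^*$.*

Proof: The map is injective because a $K$-linear form with values in $o$ is zero. Let $\chi:E\to K/o$ be $o$-linear and zero on $L$. The $o$-linear maps
$$\chi_j:\ E\xrightarrow{\ \pi^{-j}\ }E\xrightarrow{\ \chi\ }K/o\xrightarrow{\ \pi^j\ }K/\pi^jo\qquad(j\ge0)$$
are compatible with the projections $K/\pi^{j+1}o\to K/\pi^jo$. They define an $o$-linear, hence $K$-linear, map $\lambda:E\to\varprojlim K/\pi^jo=K$ which lifts $\chi$. It satisfies $\lambda(L)\subseteq o$ and is therefore continuous. ∎

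Any nonzero vector lies outside some lattice, so $E'$ separates the points of $E$. Applying this to a quotient of $E$ we see that *a closed subspace is the common kernel of the continuous linear forms which vanish on it.*

**Proposition 1.2:**

*Let $L_1\subseteq E_1$ and $L_2\subseteq E_2$ be lattices in Banach spaces, and let $T:E_1\to E_2$ be a linear map with $T(L_1)\subseteq L_2$. Put $E:=\ker T$ and $L:=E\cap L_1$. If the cokernel $Q$ of the transpose $T':L_2^\circ\to L_1^\circ$ is torsionfree, then restriction of linear forms induces an isomorphism $Q\xrightarrow{\ \cong\ }L^\circ$.*

Proof: Put $U:=T^{-1}(L_2)$ and $X:=U/L_1$. Dualizing the exact sequence
$$0\longrightarrow X\longrightarrow E_1/L_1\longrightarrow E_2/L_2$$
and using Lemma 1.1 we obtain $X^*=Q$. Hence $(X/\pi X)^*$ is the kernel of $\pi$ on $Q$, which is zero. Thus $X=\pi X$, that is,
$$U=L_1+\pi U.$$
Starting from any $v=v_0\in U$ we can therefore write $v_j=w_j+\pi v_{j+1}$ for all $j\geq 0$, with $w_j\in L_1$ and $v_{j+1}\in U$. The series $w:=\sum_j\pi^jw_j$ converges in $L_1$. Since $T$ is continuous and $L_2$ is bounded,
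$$T(v-w)=\lim_j\pi^jT(v_j)=0.$$
So $U=E+L_1$, and the inclusion $E/L\subseteq X$ is an equality. By Lemma 1.1, applied to $E$, we have $Q=(E/L)^*=L^\circ$. ∎

## 2. Iwasawa modules and continuous functions

In this section $G$ is any profinite group, and $\mathcal N$ is the set of its open normal subgroups. We abbreviate
$$R:=o[[G]]=\varprojlim_{H\in\mathcal N}o[G/H]\qquad\text{and}\qquad K[[G]]:=K\otimes_oR.$$
With the projective limit topology $R$ is a topological ring, the map $G\to R$ is continuous, and $o[G]$ is dense. A continuous $o$-linear map $R\to K$ is therefore determined by its values on $G$.

**Definition:**

*A Banach space representation of $G$ is a $K$-Banach space $E$ with a linear action for which $G\times E\to E$ is continuous. Morphisms are the continuous equivariant linear maps.*

The basic example is the space $C:=C(G,K)$ of continuous functions, with the supremum norm and the action $(gf)(x):=f(g^{-1}x)$. It contains the invariant lattice $C_0:=C(G,o)$.

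**Lemma 2.1:**

*There is an $o$-bilinear pairing $\langle\ ,\ \rangle:R\times C\to K$, with $\langle g,f\rangle=f(g)$ for $g\in G$, which identifies*

*i. $R$ with $C_0^\circ$;*

*ii. $C$ with $\mathrm{Hom}^{\rm cont}_o(R,K)$.*

Proof: i. Modulo $o$, a continuous function is constant on the cosets of some $H\in\mathcal N$. Hence
$$C/C_0=\bigcup_{H\in\mathcal N}\mathrm{Map}(G/H,K/o).$$
Lemma 1.1 gives $(K/o)^*=o$, and then $C_0^\circ=(C/C_0)^*=\varprojlim o[G/H]=R$. This defines the pairing, and $g$ corresponds to evaluation at $g$.

ii. For fixed $f$ the class of $\langle\mu,f\rangle$ modulo $o$ depends only on the image of $\mu$ in some $(o/\pi^ro)[G/H]$. Applying this to all $\pi^{-j}f$ shows that $\langle\,\cdot\,,f\rangle$ is continuous. Conversely, a continuous $o$-linear map $\ell:R\to K$ agrees with $\langle\,\cdot\,,\ell|G\rangle$ on $G$, hence everywhere. ∎

It follows that $\|f\|=\sup_{\mu\in R}|\langle\mu,f\rangle|$ and that $\langle g\mu,gf\rangle=\langle\mu,f\rangle$. We extend the pairing to $R^n\times C^n$ by summing over the coordinates.

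We now recall the functor of [ST]. Let $\mathrm{Mod}_{\rm fg}(K[[G]])$ be the category of finitely generated left $K[[G]]$-modules. Given such a module $M$, choose generators $m_1,\dots,m_n$ and give
$$M_0:=Rm_1+\dots+Rm_n=R^n/N$$
the quotient topology. Then
$$M^d:=\mathrm{Hom}_o^{\rm cont}(M_0,K),$$
with the supremum norm and the action $(g\ell)(m):=\ell(g^{-1}m)$. In [ST] the module $M_0$ carries the unique Hausdorff topology for which the action of $R$ is continuous. This is the quotient topology, because $R^n$ is compact in their setting.

By Lemma 2.1.ii we have an isometric and equivariant identification
$$M^d=N^\perp:=\{f\in C^n:\langle N,f\rangle=0\}.\tag{1}$$
In particular $M^d$ is a Banach space representation. We regard its elements as $K$-linear forms on $M$.

A homomorphism $M\to\widetilde M$, multiplied by a suitable power of $\pi$, maps $M_0$ into $\widetilde M_0$. The resulting map lifts to a map between free modules given by a matrix over $R$, and so is continuous. Hence $M\mapsto M^d$ is a contravariant functor, and a change of generators only replaces the norm by an equivalent one. For the same reason $\mu\mapsto\ell(\mu m)$ is continuous on $R$ for all $\ell\in M^d$ and $m\in M$.

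**Proposition 2.2:**

*Suppose that $R$ is left noetherian. Then:*

*i. the evaluation map $M\to(M^d)'$ is bijective for every $M$ in $\mathrm{Mod}_{\rm fg}(K[[G]])$;*

*ii. the functor $M\mapsto M^d$ is fully faithful;*

*iii. up to isomorphism, the representations $M^d$ are exactly the closed invariant subspaces of the spaces $C^n$.*

Proof: i. Choose an $R$-linear map $A:R^s\to R^n$ with image $N$. It is continuous, so by Lemma 2.1.ii the formula
$$\langle\mu,Tf\rangle=\langle A\mu,f\rangle$$
defines a linear map $T:C^n\to C^s$. We have $T(C_0^n)\subseteq C_0^s$ and $\ker T=N^\perp=M^d$. Under Lemma 2.1.i the transpose $T':(C_0^s)^\circ\to(C_0^n)^\circ$ is $A$. Its cokernel $M_0$ is torsionfree, being contained in the vector space $M$. Prop. 1.2 therefore says that evaluation maps $M_0$ isomorphically onto $(M^d\cap C_0^n)^\circ$. Now tensor with $K$.

ii. Let $u:\widetilde M^d\to M^d$ be a morphism. By i. there is a unique $K$-linear map $\varphi:M\to\widetilde M$ such that $\ell(\varphi(m))=(u\ell)(m)$ for all $\ell\in\widetilde M^d$ and $m\in M$. We have to show that $\varphi$ is $R$-linear. The two $o$-linear maps
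$$\mu\longmapsto\ell(\varphi(\mu m))=(u\ell)(\mu m)\qquad\text{and}\qquad\mu\longmapsto\ell(\mu\varphi(m))$$
are continuous on $R$. They agree on $G$ because $u$ is equivariant, so they are equal. Since $\ell$ is arbitrary, i. gives $\varphi(\mu m)=\mu\varphi(m)$.

iii. One direction is (1). Conversely, let $E\subseteq C^n$ be closed and invariant, and put
$$N:=\{\mu\in R^n:\langle\mu,E\rangle=0\}.$$
This $o$-submodule is closed and $G$-stable, hence an $R$-submodule, and $R^n/N$ is $o$-torsionfree. By Lemma 2.1.i every continuous linear form on $C^n$ vanishing on $E$ is a scalar multiple of an element of $N$. So $E=N^\perp$ by the remark after Lemma 1.1. According to (1) this means $E=M^d$ for $M:=K\otimes_o(R^n/N)$. ∎

## 3. Admissibility and duality

For the rest of the paper $G$ is a compact $p$-adic Lie group. We use two properties of $G$, both proved independently in section 4:

- $\mathcal N$ contains a pro-$p$-group;
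- the ring $R$ is left noetherian.

The following is the definition of [ST] §3.

**Definition:**

*A Banach space representation $E$ of $G$ is admissible if it has a $G$-invariant lattice $L$ such that $((E/L)^H)^*$ is a finitely generated $o$-module for every $H\in\mathcal N$.*

These representations form a full subcategory $\mathrm{Ban}_G^{\rm adm}(K)$.

**Lemma 3.1:**

*A Banach space representation $E$ is admissible if and only if it is isomorphic to a closed invariant subspace of some $C^n$.*

Proof: For such a subspace take $L:=E\cap C_0^n$. Then $(E/L)^H$ embeds into $\mathrm{Map}(G/H,K/o)^n$, so its dual is a quotient of $o[G/H]^n$.

Conversely, let $L\subseteq E$ be as in the definition, and let $H\in\mathcal N$ be a pro-$p$-group. By exactness of $*$ and Lemma 1.1 there are $\lambda_1,\dots,\lambda_n\in L^\circ$ whose images generate $((E/L)^H)^*$. The map
$$\iota:E\longrightarrow C^n,\qquad\iota(v)(g):=\big(\lambda_1(g^{-1}v),\dots,\lambda_n(g^{-1}v)\big),\tag{2}$$
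is equivariant and sends $L$ into $C_0^n$. Let $Y$ be the kernel of the induced map $E/L\to C^n/C_0^n$. Evaluation at $g=1$ shows that all $\lambda_i$ vanish, modulo $o$, on $Y$. By their choice, $Y^H=0$.

Any $y\in Y$ has an open stabilizer and is killed by a power of $p$. Its $H$-orbit therefore generates a finite abelian $p$-group $Z\subseteq Y$. The $H$-orbits in $Z$ have $p$-power cardinality, so $\#Z\equiv\#Z^H=1\pmod p$. This forces $Z=0$.

Thus $Y=0$, which means $\iota^{-1}(C_0^n)=L$. Consequently $\iota$ is injective and a homeomorphism onto its image. The image is complete, hence closed. ∎

For any Banach space representation $E$, and for $\mu\in R$ and $\lambda\in E'$, we put
$$(\mu\lambda)(v):=\langle\mu,\ g\mapsto\lambda(g^{-1}v)\rangle\tag{3}$$
and extend $K$-linearly to $\mu\in K[[G]]$. This is the usual contragredient action.

**Theorem 3.2** (Schneider–Teitelbaum)**:**

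*Sending $M$ to $M^d$ defines an anti-equivalence of categories*
$$\mathrm{Mod}_{\rm fg}(K[[G]])\xrightarrow{\ \sim\ }\mathrm{Ban}_G^{\rm adm}(K),$$
*with quasi-inverse $E\mapsto E'$.*

Proof: The functor is fully faithful by Prop. 2.2.ii. Its essential image is $\mathrm{Ban}_G^{\rm adm}(K)$ by Prop. 2.2.iii and Lemma 3.1. If $\lambda\in(M^d)'$ is evaluation at $m$, then (3) reads
$$(\mu\lambda)(\ell)=\langle\mu,\ g\mapsto\ell(gm)\rangle=\ell(\mu m).$$
So (3) makes $(M^d)'$ a module, and the natural bijection $M\to(M^d)'$ of Prop. 2.2.i is an isomorphism of modules. ∎

**Corollary 3.3:**

*The category $\mathrm{Ban}_G^{\rm adm}(K)$ is abelian. The map $P\mapsto(M/P)^d$ is an inclusion reversing bijection from the submodules of $M$ to the closed invariant subspaces of $M^d$. In particular $M^d$ is topologically irreducible if and only if $M$ is simple.*

Proof: The first assertion holds because $K[[G]]$ is left noetherian. By (1), $(M/P)^d$ is a closed invariant subspace of $M^d$, and by Prop. 2.2.i its annihilator in $M$ is $P$. The proof of Prop. 2.2.iii shows that every closed invariant subspace of $M^d\subseteq C^n$ arises in this way. ∎

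We also recover [ST] Lemma 3.4, which is often taken as the definition of admissibility. Only this supplement uses Banach's open mapping theorem, that a continuous linear surjection between Banach spaces is open.

**Corollary 3.4:**

*Admissibility of a Banach space representation $E$ is equivalent to finite generation of $E'$ over $K[[G]]$.*

Proof: One direction is contained in Thm. 3.2. Suppose that $\lambda_1,\dots,\lambda_n$ generate $E'$. Since $G$ is compact, the intersection of all translates of a lattice is a $G$-invariant lattice $L$. After scaling we may assume that all $\lambda_i$ lie in $L^\circ$.

The transpose of the map $\iota$ in (2) is the surjection $(\mu_i)\mapsto\sum\mu_i\lambda_i$. It is open, so $\pi^rL^\circ\subseteq\iota'(R^n)$ for some $r$. If $\iota(v)\in C_0^n$, then every $\lambda\in L^\circ$ maps $\pi^rv$ into $o$, and hence $\pi^rv\in L$ by Lemma 1.1. Thus
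$$L\subseteq\iota^{-1}(C_0^n)\subseteq\pi^{-r}L.$$
So $\iota$ is a closed embedding, and Lemma 3.1 applies. ∎

## 4. The ring $o[[G]]$

It remains to prove the two classical properties of $G$ used in section 3.

**Lemma 4.1:**

*The group $G$ has an open pro-$p$-subgroup $H$ with a neighbourhood basis $H=H_0\supseteq H_1\supseteq\dots$ of open normal subgroups of $H$ such that:*

*i. $H/H_2$ is abelian;*

*ii. $H_n$ is topologically generated by the $p^n$-th powers of the elements of $H$.*

Proof: In a chart centered at the identity the group law is a convergent power series
$$x\cdot y=x+y+\sum_{\alpha\ne0,\ \beta\ne0}c_{\alpha\beta}\,x^\alpha y^\beta,\qquad c_{\alpha\beta}\in\mathbb Q_p^d.$$
Dividing the coordinates by $p^r$ multiplies $c_{\alpha\beta}$ by $p^{r(|\alpha|+|\beta|-1)}$. Taking $r$ large we may assume that the chart contains $\mathbb Z_p^d$, that the expansion is valid there, and that all $c_{\alpha\beta}$ lie in $p^2\mathbb Z_p^d$. The compact open set $H:=\mathbb Z_p^d$ is then closed under multiplication, hence a subgroup.

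Congruence modulo $p^n$ is compatible with the group law. So $H_n:=p^n\mathbb Z_p^d$ is a normal subgroup of $H$ whose cosets are the congruence classes. In particular $H$ is a pro-$p$-group. Moreover
$$x\cdot y\equiv x+y\pmod{p^{n+2}}\qquad\text{for }x,y\in H_n.$$
The case $n=0$ gives i. By induction we also obtain $x^{p^n}\equiv p^nx\pmod{p^{n+1}}$ for $x\in H$. So the $p^n$-th powers lie in $H_n$ and meet every coset of $H_{n+1}$ in $H_n$. As this holds for all $n$, ii. follows. ∎

The intersection of the finitely many conjugates of $H$ is a pro-$p$-group in $\mathcal N$.

**Proposition 4.2** (Lazard)**:**

*The ring $o[[G]]$ is left noetherian.*

Proof: Coset representatives generate $o[[G]]$ as a left module over $S:=o[[H]]$, so it suffices to treat $S$. Let $J\subseteq o[H]$ be the ideal spanned over $o$ by $\pi$ and the elements $h-1$, and let $F_j$ be the closure of $J^j$ in $S$. We put $F_j:=S$ for $j\le0$. These are two-sided ideals with $F_iF_j\subseteq F_{i+j}$.

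Since $p\in J$, the $p$-th power map sends $1+J^j$ into $1+J^{j+1}$ for $j\ge1$. The closed subgroup $H\cap(1+F_{n+1})$ therefore contains all $p^n$-th powers, and Lemma 4.1.ii gives
$$H_n\subseteq1+F_{n+1}.\tag{4}$$

The topology of $S$ is defined by the kernels $I_n$ of the maps $S\to(o/\pi^no)[H/H_n]$. Here $I_n$ is the closure of the ideal of $o[H]$ generated by $\pi^n$ and the $h-1$ with $h\in H_n$. So $I_n\subseteq F_n$ by (4). Conversely each $I_n$ contains some $F_j$, because the augmentation ideal of a finite $p$-group over $k$ is nilpotent. Hence the $F_j$ are open and $S=\varprojlim S/F_j$.

Openness implies $F_j=J^j+F_{j+1}$. So the $k$-algebra $\mathrm{gr}\,S:=\bigoplus_{j\geq0}F_j/F_{j+1}$ is generated by the classes of $\pi$ and of the $h-1$ in $F_1/F_2$. By (4) the class of $h-1$ depends only on $hH_1$, so there are finitely many generators. They commute, since Lemma 4.1.i and (4) give
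$$gh-hg\in hg(H_2-1)\subseteq F_3\qquad\text{for }g,h\in H.$$
By Hilbert's basis theorem $\mathrm{gr}\,S$ is noetherian.

Now let $I\subseteq S$ be a left ideal. Choose finitely many $a_i\in I\cap F_{j_i}$ whose classes generate the ideal $\bigoplus_j(I\cap F_j)/(I\cap F_{j+1})$ of $\mathrm{gr}\,S$. Then
$$I\cap F_j=\sum_iF_{j-j_i}\,a_i+(I\cap F_{j+1})\qquad\text{for all }j\ge0.$$
Apply this successively, for $j=0,1,2,\dots$, to an element of $I$. The coefficients of each $a_i$ form a convergent series in $S$, and the remainders tend to zero. Hence $I=\sum_iSa_i$. ∎
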